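\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\QQ{{\mathbb Q}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Qpb{{\overline{\QQ}_p}}
\def\fp{{\mathfrak p}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\PGL{{\mathrm{PGL}}}
\def\Frob{{\mathrm{Frob}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title[The Open Image Theorem for $\GL_3$]{A Short Proof of the Open Image Theorem for $\GL_3$ over Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shavali's theorem on the image of the Galois representations attached to a regular algebraic cuspidal automorphic representation of $\GL_3$ over a totally real field that is not essentially self-dual. The proof treats one prime at a time and does not assume irreducibility. It uses no $p$-adic Hodge theory, no independence of $\ell$ and no case of Langlands functoriality.
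\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

The image of an automorphic Galois representation is expected to be as large as the symmetries of the automorphic form allow. The model result is Serre's theorem on elliptic curves without complex multiplication \cite{SerreAb}. For modular forms the relevant symmetries are the inner-twists, and the image was determined by Ribet \cite{Ribet} and Momose \cite{Momose}, and by Nekov\'a\v{r} \cite{Nekovar} in the Hilbert case. Shavali \cite{Sh} found that for $\GL_3$ one must also allow twists involving the contragredient, and proved that these extra-twists govern the image. The purpose of this paper is to give a simpler proof of that theorem.

We recall the statement. Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_3(\AA_K)$, where $K$ is totally real. Write its central character as $|\cdot|^m\omega$, with $m\in\ZZ$ and $\omega$ of finite order. Let $E\subset\CC$ be a finite Galois extension of $\QQ$ containing the Hecke field $\QQ(\pi)$, for example its Galois closure, and let
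$$
\rho_{\pi,p}:G_K\rightarrow \GL_3(E\otimes_\QQ\Qpb)
$$
be the associated Galois representation. Let $\Gamma\subseteq\mathrm{Gal}(E/\QQ)$ be the group of extra-twists (Definition \ref{twist}). Put $F=E^\Gamma$ and $F_p=F\otimes_\QQ\QQ_p$.

\begin{theo}\label{main}
Assume that $\pi\not\simeq\pi^\vee\otimes\eta$ for every Hecke character $\eta$. Then there is a finite abelian extension $L/K$ with the following property. For every prime $p$ there is a form $H_p$ of $\SL_3$ over $F_p$, identified with $\SL_3$ over $E\otimes_\QQ\Qpb$, such that $\rho_{\pi,p}(G_L)$ is a $p$-adically open subgroup of
$$
H_p(F_p)\cdot\QQ_p^\times\ \text{ if } m\neq0,
\qquad\qquad H_p(F_p)\ \text{ if } m=0 .
$$
\end{theo}

This contains \cite[Theorem 1.1]{Sh}, which is proved under the convention $m\geq1$ made at the start of \cite[\S4]{Sh}. For $m=0$ the determinant has finite image, so the factor $\QQ_p^\times$ has to be omitted. Our $H_p$ is the group obtained in \cite{Sh} from the cocycle of extra-twists (Remark \ref{same}). The assumption of \cite{Sh} that $\pi$ has no self-twist is not needed, and $L$ does not depend on $p$.

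\bigbreak
\noindent\textbf{Methods.}
As in \cite{Sh}, there are two things to prove. Each component $\rho_\lambda$ of $\rho_{\pi,p}$ must be shown to have Zariski closure containing $\SL_3$, and this must be turned into a statement over $\QQ_p$.

For the first step, \cite{Sh} uses three theorems of B\"ockle and Hui \cite{BH}: irreducibility, the de Rham property with distinct weights at a density one set of primes, and the independence of $\lambda$ of the monodromy group. It also uses cubic automorphic induction and the symmetric square lift. We use none of these, nor the recent work \cite{AHTW} on local-global compatibility at $p$. Two short lemmas take their place. The first says that a character occurring in $\rho_\lambda$ over a field with a real place is a power of the cyclotomic character, up to finite order. It applies both to $K$ and to its cubic extensions, so it serves for both the reducible and the induced case. Its input is Waldschmidt's theorem on $p$-adic characters, on which \cite{BH} also rests. The second says that $\rho_\lambda$ has infinite image. Here the regularity of $\pi$ is read off from the gamma factors, so Hodge-Tate weights are not needed.

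For the second step, \cite{Sh} realizes the representations over a common number field and twists $\SL_3$ by a cocycle. It then computes two trace fields over all sufficiently large extensions of $K$, and concludes with the lemmas of Goursat and Ribet. The later paper \cite{Sh4} follows the same plan for more general groups. We obtain $H_p$ directly from the translates of the single function $\tr\rho_{\pi,p}(g)+\tr\rho_{\pi,p}(g^{-1})$, after twisting so that $m=0$. Openness is then a dimension count: the Lie algebra of the image is a representation of $G_K$, and over $\Qpb$ it has $[F:\QQ]$ distinct constituents of dimension $8$.

Several of the ideas are borrowed. Lemma \ref{character} is a special case of \cite[Theorem 1.1]{BH}. We prove it along the general lines of \cite[Ch.~III]{SerreAb} and \cite{BH}, and the real place is what makes the proof short. The deduction of irreducibility from it is a version of Ramakrishnan's argument \cite{Ram}, which is also used in \cite{BH}. Lemma \ref{infinite} compares two functional equations in the manner of Deligne and Serre \cite[\S4]{DS}. The principle that the adjoint representation controls fields of definition and openness goes back to Vinberg \cite{Vinberg} and Pink \cite{Pink}, and is applied to inner-twists in \cite{KKW}; we do not use their theorems. The span of the translates of a character is a classical device. A related construction of monodromy groups over trace fields, by pseudocharacters, is in \cite[\S3.1]{BH2}.

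\bigbreak
\noindent\textbf{The structure of this paper.}
Section \ref{S2} lists the results that we quote and recalls extra-twists. Section \ref{S3} constructs $H_p$ and proves openness, assuming that the Zariski closures contain $\SL_3$. Section \ref{S4} verifies this assumption and completes the proof.

\section{Extra-Twists for $\GL_3$}\label{S2}

\subsection{Background}
Frobenius elements are geometric and correspond to uniformizers. Thus the cyclotomic character satisfies $\epsilon_p(\Frob_v)=q_v^{-1}$ and corresponds to $|\cdot|$. At a finite place $v$ where $\pi$ is unramified, let $A_v\in\GL_3(\CC)$ be the Satake parameter and $P_v$ its characteristic polynomial. Apart from textbook material, we use the following results.

\begin{enumerate}
\item[(A)] (Clozel \cite[Th\'eor\`eme 3.13, Lemme 4.9]{Clozel}.) We have $P_v\in E[X]$. For $\sigma\in\mathrm{Gal}(E/\QQ)$ there is a cuspidal representation ${}^\sigma\pi$ whose polynomials are the $\sigma(P_v)$. There is $w\in\ZZ$ such that, at each real place, the Langlands parameter of $\pi$ restricts to $\CC^\times$ as $\bigoplus_{i=1}^3z^{a_i}\bar z^{\,w-a_i}$, with distinct integers $a_i$.

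\item[(B)] (Harris-Lan-Taylor-Thorne \cite{HLTT}, Scholze \cite{Scholze}.) For each embedding $\lambda:E\hookrightarrow\Qpb$ there is a continuous semisimple $\rho_\lambda:G_K\to\GL_3(\Qpb)$ such that, for almost all $v$, it is unramified at $v$ and $\rho_\lambda(\Frob_v)$ has characteristic polynomial $\lambda(P_v)$. By definition $\rho_{\pi,p}=(\rho_\lambda)_\lambda$, where $E\otimes_\QQ\Qpb=\prod_\lambda\Qpb$. This is the normalization of \cite{Sh}; that of \cite{HLTT} differs by a Tate twist.

\item[(C)] (Jacquet-Shalika \cite[Theorem 4.4]{JS}.) A finite list of cuspidal representations of general linear groups over $K$, not necessarily unitary, is determined up to order by the multiset of all their Satake eigenvalues at almost all places. For lists of length one this is strong multiplicity one.

\item[(D)] (Waldschmidt \cite{Wald}; see \cite{Henniart}, or the statement in \cite[\S2.4]{BH}.) Let $M$ be a number field and $\chi:G_M\to\overline{\QQ}_p^\times$ a continuous character which, at almost all places, is unramified with algebraic Frobenius value. Then some positive power of $\chi$ is locally algebraic, that is, it comes from an algebraic Hecke character.

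\item[(E)] (Weil \cite{Weil}; see also \cite[Ch.~II, \S3]{SerreAb}.) If $M$ has no CM subfield, in particular if $M$ has a real place, then every algebraic Hecke character of $M$ is an integral power of $|\cdot|$ times a character of finite order.

\item[(F)] (Godement-Jacquet \cite{GJ}, \cite{Jacquet}; Artin-Brauer.) The completed $L$-function of a cuspidal representation of $\GL_n$, or of an Artin representation, is meromorphic. It satisfies $\Lambda(s)=cN^{-s}\Lambda^\vee(1-s)$, where $\Lambda^\vee$ belongs to the dual, $c\in\CC^\times$ and $N$ is a positive integer.
\end{enumerate}

Whenever $\lambda$ is fixed, we extend it to an isomorphism $\CC\simeq\Qpb$. Through this and class field theory, we identify finite order characters of $G_K$ with finite order Hecke characters.

We now normalize $\pi$. At a real place $v$, the set $\{a_i\}$ in (A) is stable under $a\mapsto w-a$, because the parameter extends to the Weil group of $\RR$. So it equals $\{d-k_v,d,d+k_v\}$, with integers $d=w/2$ and $k_v\geq1$. The parameter of $\pi_0=\pi\otimes|\det|^{-d}$ at $v$ is therefore $\mathrm{Ind}\,(z/\bar z)^{k_v}\oplus\mathrm{sgn}^{e_v}$ with $e_v\in\{0,1\}$, and
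\begin{equation}\label{gamma}
L(s,\pi_{0,v})=L(s,\pi_{0,v}^\vee)=\Gamma_\CC(s+k_v)\,\Gamma_\RR(s+e_v).
\end{equation}
The central character of $\pi_0$ has finite order at infinity, hence has finite order. Thus $m=3d$ and $\rho_{\pi,p}=\rho_{\pi_0,p}\otimes\epsilon_p^d$. Passing to $\pi_0$ does not affect the Hecke field, the hypothesis of Theorem \ref{main}, or the group $\Gamma$ defined below.

\emph{Until \S\ref{end} we assume that $\pi$ satisfies the hypothesis of Theorem \ref{main} and that $\pi=\pi_0$.} We fix $p$ and write $\rho=\rho_{\pi,p}$. Each $\det\rho_\lambda$ then has finite order.

\subsection{Inner and outer twists}

\begin{defi}[\cite{Sh}]\label{twist}
Let $\sigma\in\mathrm{Gal}(E/\QQ)$ and let $\chi$ be a Hecke character. The pair $(\sigma,\chi)$ is an \emph{inner-twist} if ${}^\sigma\pi\simeq\pi\otimes\chi$, and an \emph{outer-twist} if ${}^\sigma\pi\simeq\pi^\vee\otimes\chi$. Both kinds are called \emph{extra-twists}, and $\Gamma$ is the set of all $\sigma$ that occur.
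\end{defi}

Comparing central characters shows that $\chi$ has finite order, and composing twists shows that $\Gamma$ is a group. Choose an extra-twist $(\sigma,\chi_\sigma)$ for each $\sigma\in\Gamma$. Let $L$ be the finite abelian extension of $K$ cut out by $\omega$ and the $\chi_\sigma$. It does not depend on $p$, and $\det\rho$ is trivial on $G_L$.

\begin{lemma}\label{trace}
The function $t(g)=\tr\rho(g)+\tr\rho(g^{-1})$ maps $G_L$ into $F_p$.
\end{lemma}

\begin{proof}
The function $t$ is continuous and $F_p$ is closed in $E\otimes_\QQ\Qpb$. By Chebotarev's theorem it suffices to consider $g=\Frob_v$, where $v$ splits completely in $L$ and lies outside any given finite set. All $\chi_\sigma$ are trivial at such a $v$. So each $\sigma\in\Gamma$ either fixes or exchanges the elements $\tr A_v$ and $\tr A_v^{-1}$ of $E$, and their sum $t(g)$ lies in $F$.
\end{proof}

\section{Image of Galois Representations with Large Monodromy}\label{S3}

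In this section we assume the following, which is proved in Proposition \ref{dense}:
\begin{equation}\label{star}\tag{$*$}
\text{for every $\lambda$, the Zariski closure of $\rho_\lambda(G_K)$ contains $\SL_3$.}
\end{equation}
Since $\SL_3$ is connected, $\rho_\lambda$ then maps every open subgroup of $G_L$ onto a Zariski dense subgroup of $\SL_3$.

\subsection{The form of $\SL_3$}

\begin{prop}\label{form}
There is a form $H_p$ of $\SL_3$ over $F_p$, with an isomorphism $j$ to $\SL_3$ over $E\otimes_\QQ\Qpb$, such that $\rho(G_L)\subseteq j(H_p(F_p))$.
\end{prop}

\begin{proof}
Write $F_p=\prod_{\fp|p}F_\fp$, and let $t_\fp:G_L\to F_\fp$ be the components of $t$. Let $G_L$ act on functions by $(hf)(g)=f(gh)$, and let $W_\fp$ be the $F_\fp$-span of the translates of $t_\fp$.

An embedding $\lambda$ determines a prime $\fp$ and an embedding $F_\fp\hookrightarrow\Qpb$, and every $\fp$ arises in this way. Extension of scalars preserves linear independence of functions. So $W_\fp\otimes_\lambda\Qpb$ is the span of the translates of the character of $\rho_\lambda\oplus\rho_\lambda^\vee$. By \eqref{star}, the two summands are irreducible and non-isomorphic on $G_L$. Hence the pairs $(\rho_\lambda(h),\rho^\vee_\lambda(h))$ span $M_3(\Qpb)^2$, by Burnside's theorem. It follows that
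$$
(X,Y)\longmapsto\bigl[\,g\mapsto\tr(\rho_\lambda(g)X)+\tr(\rho_\lambda^\vee(g)Y)\,\bigr]
$$
is an isomorphism $M_3(\Qpb)^2\to W_\fp\otimes_\lambda\Qpb$. In these coordinates $h\in G_L$ acts by $(X,Y)\mapsto(\rho_\lambda(h)X,\rho_\lambda(h)^{-T}Y)$.

Let $H_\fp$ be the Zariski closure of the image of $G_L$ in $\GL(W_\fp)$. The Zariski closure of a set of rational points commutes with field extension. So $H_\fp\times_\lambda\Qpb$ is $\SL_3$, acting faithfully by $(X,Y)\mapsto(xX,x^{-T}Y)$. This gives an isomorphism $j_\lambda:H_\fp\times_\lambda\Qpb\to\SL_3$ carrying the image of $h$ to $\rho_\lambda(h)$. Take $H_p=(H_\fp)_\fp$ and $j=(j_\lambda)_\lambda$.
\end{proof}

We drop $j$ from the notation. The $j_\lambda$ are defined over some finite extension $\Omega$ of $\QQ_p$. So $H_p(F_p)$ is a closed subgroup of $\prod_\lambda\SL_3(\Omega)$, and a Lie group of dimension $8[F:\QQ]$ over $\QQ_p$.

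\begin{rem}\label{same}
We check that $H_p$ is the group of \cite[\S3.2]{Sh}; this is not used below. There $E$ is enlarged, which does not change $F$, until $\rho$ has values in $\GL_3(E_p)$, where $E_p=E\otimes_\QQ\QQ_p$. An inner-twist or outer-twist $\sigma$ is made to act on $\SL_3$ over $E_p$ by
$$
x\mapsto\alpha_\sigma\,\sigma(x)\,\alpha_\sigma^{-1}
\qquad\text{or}\qquad
x\mapsto\alpha_\sigma\,\sigma(x)^{-T}\alpha_\sigma^{-1},
$$
with $\alpha_\sigma$ chosen so that the image of an open subgroup of $G_L$ is fixed pointwise. The form is defined by descent along this action. In this situation $j$ is defined over $E_p$, since it maps a Zariski dense set of $E_p$-points to $E_p$-points. It transports the action of $\sigma$ on $H_p\times_{F_p}E_p$ to a $\sigma$-semilinear automorphism of $\SL_3$ that fixes $\rho(G_L)$ pointwise. The two actions agree on a Zariski dense set. So they are equal, and they define the same form.
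\end{rem}

\subsection{The dimension of the image}
Let $\ad^0\rho_\lambda$ be the representation of $G_K$ on $\mathfrak{sl}_3(\Qpb)$ by conjugation. It is irreducible by \eqref{star}.

\begin{lemma}\label{adjoint}
If $\ad^0\rho_\lambda\simeq\ad^0\rho_\mu$, then $\lambda|_F=\mu|_F$.
\end{lemma}

\begin{proof}
The images of both representations have Zariski closure $\PGL_3\subset\GL(\mathfrak{sl}_3)$. An intertwining operator therefore normalizes $\PGL_3$. It induces an algebraic automorphism of $\PGL_3$ carrying the projectivization of $\rho_\lambda$ to that of $\rho_\mu$. Every such automorphism is inner, possibly composed with $x\mapsto x^{-T}$. Hence $\rho_\mu$ is isomorphic to $\rho_\lambda\otimes\chi$ or $\rho_\lambda^\vee\otimes\chi$ for a continuous character $\chi$. Taking determinants shows that $\chi$ has finite order.

Since $E/\QQ$ is Galois, $\mu=\lambda\sigma$ for some $\sigma\in\mathrm{Gal}(E/\QQ)$. By (A) and (B), ${}^\sigma\pi$ has the same Satake parameters as $\pi\otimes\chi$, respectively $\pi^\vee\otimes\chi$, at almost all places. So $\sigma\in\Gamma$ by (C), and $\lambda|_F=\mu|_F$.
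\end{proof}

\begin{prop}\label{open}
The group $\rho(G_L)$ is open in $H_p(F_p)$.
\end{prop}

\begin{proof}
Being compact, $\rho(G_L)$ is a Lie subgroup of $H_p(F_p)$ over $\QQ_p$ \cite[Part II, Ch.~V, \S9]{SerreLie}. It suffices to show that its Lie algebra $\mathfrak g\subseteq\prod_\lambda\mathfrak{sl}_3(\Qpb)$ has dimension at least $8[F:\QQ]$. As $G_L$ is normal in $G_K$, the space $\mathfrak g$ is stable under conjugation by $\rho(G_K)$. Its projection to each factor is non-zero, since $\rho_\lambda(G_L)$ is infinite.

Let $\Sigma$ consist of one extension to $E$ of each embedding $F\hookrightarrow\Qpb$. The $\Qpb$-span of the projection of $\mathfrak g$ to
$$
\bigoplus_{\lambda\in\Sigma}\ad^0\rho_\lambda
$$
is a subrepresentation with non-zero projection to every summand. The summands are irreducible, and pairwise non-isomorphic by Lemma \ref{adjoint}. So the span is the whole sum, and $\dim_{\QQ_p}\mathfrak g\geq8|\Sigma|=8[F:\QQ]$.
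\end{proof}

\section{Monodromy of Automorphic Galois Representations}\label{S4}

It remains to prove \eqref{star} and to undo the normalization. We fix $\lambda$.

\subsection{Characters and finite images}

\begin{lemma}\label{character}
Let $M/K$ be a finite extension such that $M$ has a real place, and let $\chi$ be a one-dimensional subrepresentation of $\rho_\lambda|_{G_M}$. Then $\chi\epsilon_p^{-a}$ has finite order for some $a\in\ZZ$.
\end{lemma}

\begin{proof}
Almost all Frobenius values of $\chi$ are powers of roots of the $\lambda(P_v)$, so they are algebraic. By (D) and (E), $\chi^N=\epsilon_p^b$ for some integers $N\geq1$ and $b$. We must show that $N$ divides $b$.

The elements $g\in G_M$ with $\rho_\lambda(g)\in1+p^2M_3(\overline{\ZZ}_p)$ form an open subgroup $G_{M'}$. Their eigenvalues lie in the torsion-free group $1+p^2\overline{\ZZ}_p$. Choose a large prime $\ell$ that splits completely in $M'$ and is unramified in $E$. Let $g\in G_{M'}$ be a Frobenius element above $\ell$. Then $\alpha=\chi(g)$ satisfies $\alpha^N=\ell^{-b}$, and the characteristic polynomial of $\rho_\lambda(g)$ has coefficients in $\lambda(E)$.

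Any conjugate $\alpha'$ of $\alpha$ over $\lambda(E)$ is thus an eigenvalue of $\rho_\lambda(g)$ with $(\alpha'/\alpha)^N=1$. This forces $\alpha'=\alpha$, so $\alpha\in\lambda(E)$. Hence $\ell^{-b}$ is an $N$-th power in $E$. As $\ell$ is unramified in $E$, we get $N\mid b$.
\end{proof}

\begin{lemma}\label{infinite}
The image of $\rho_\lambda$ is infinite.
\end{lemma}

\begin{proof}
Otherwise $\rho_\lambda$ may be viewed as an Artin representation $\tau$. Almost all of its Euler factors agree with those of $\pi$, and likewise for the duals. Put
$$
Q(s)=L_\infty(s,\tau)/L_\infty(s,\pi).
$$
Neither archimedean factor changes on passing to the dual. Dividing the two functional equations (F) therefore gives
\begin{equation}\label{ratio}
Q(s)/Q(1-s)=\prod_\ell R_\ell(\ell^{-s}),
\end{equation}
where $\ell$ runs over finitely many primes and each $R_\ell$ is a non-zero rational function.

Suppose that some $R_\ell(\ell^{-s})$ has a zero or pole at $s_0$. It then has one at every point of $s_0+(2\pi i/\log\ell)\ZZ$. For $\ell'\neq\ell$, the zeros and poles of $R_{\ell'}(\ell'^{-s})$ form finitely many progressions of step $2\pi i/\log\ell'$. Each meets the first progression at most once, as $\log\ell/\log\ell'$ is irrational. So the right side of \eqref{ratio} has a non-real zero or pole, whereas the left side has none. We conclude that \eqref{ratio} has no zeros or poles at all.

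Now $Q$ is finite and non-zero at $1$ and $2$, so it is finite and non-zero at $0$ and $-1$. Gamma factors never vanish, so $L_\infty(s,\tau)$ and $L_\infty(s,\pi)$ have the same number of poles in $\{0,-1\}$, counted with multiplicity. Each of $\Gamma_\RR(s)$ and $\Gamma_\RR(s+1)$ has exactly one pole there, so the number for $\tau$ is $3[K:\QQ]$. But $\Gamma_\CC(s+k_v)$ has at most one, since $k_v\geq1$. By \eqref{gamma}, the number for $\pi$ is at most $2[K:\QQ]$. This is a contradiction.
\end{proof}

\subsection{The Zariski closure}

\begin{prop}\label{dense}
The Zariski closure $G$ of $\rho_\lambda(G_K)$ has identity component $G^0=\SL_3$.
\end{prop}

\begin{proof}
Let $V$ be the space of $\rho_\lambda$. We have $G^0\subseteq\SL_3$, since $\det\rho_\lambda$ has finite order.

\emph{The group $G$ acts irreducibly.} Otherwise the semisimple three-dimensional representation $V$ contains a character. By Lemma \ref{character}, this character corresponds to a Hecke character $\xi$. Put $\pi'=\pi\otimes\xi^{-1}$ and let $\nu$ be its central character. At almost every place, the Satake eigenvalues of $\pi'$ have the form $\{1,x,y\}$. So the two lists
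$$
(\pi',\ \nu)\qquad\text{and}\qquad(\pi'^\vee\otimes\nu,\ 1)
$$
both have eigenvalues $\{1,x,y,xy\}$. By (C) we get $\pi'\simeq\pi'^\vee\otimes\nu$, contrary to the hypothesis on $\pi$.

\emph{The group $G^0$ acts irreducibly.} Otherwise, by Clifford's theorem, $V|_{G^0}$ is a sum of three characters, which are either all equal, or distinct and permuted transitively by $G$. In the first case $G^0$ is a connected group of scalars in $\SL_3$. So it is trivial, contradicting Lemma \ref{infinite}. In the second case $\rho_\lambda$ is induced from a character of $G_M$, for a cubic extension $M/K$ that need not be Galois. Having odd degree over $K$, the field $M$ has a real place. By Lemma \ref{character}, some twist $\rho_\lambda\otimes\epsilon_p^{-a}$ is induced from a character of finite order, and so has finite image. Taking determinants gives $a=0$, which again contradicts Lemma \ref{infinite}.

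A connected irreducible subgroup of $\SL_3$ is semisimple, so it is $\SL_3$ or a conjugate of $\mathrm{SO}_3$. In the latter case $\mathrm{Hom}_{G^0}(V^\vee,V)$ is a line, on which the finite group $G/G^0$ acts by a character $\eta$. Then $\rho_\lambda\simeq\rho_\lambda^\vee\otimes\eta$, and (C) gives $\pi\simeq\pi^\vee\otimes\eta$. This is excluded, so $G^0=\SL_3$.
\end{proof}

\subsection{The main theorem}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
We return to a general $\pi=\pi_0\otimes|\det|^d$, with $m=3d$. By Proposition \ref{dense}, the assumption \eqref{star} holds for $\pi_0$. Propositions \ref{form} and \ref{open} then provide $H_p$ and show that $\rho_{\pi_0,p}(G_L)$ is open in $H_p(F_p)$. This settles the case $m=0$.

Let $m\neq0$, and let $C$ be the image of
$$
(\rho_{\pi_0,p},\epsilon_p^d):G_L\rightarrow H_p(F_p)\times\QQ_p^\times .
$$
It is compact and both of its projections are open. So its Lie algebra $\mathfrak c\subseteq\mathfrak h\oplus\QQ_p$ surjects onto both summands, where $\mathfrak h$ is the Lie algebra of $H_p(F_p)$. Since $\mathfrak h$ is semisimple, $[\mathfrak c,\mathfrak c]=\mathfrak h\oplus0$. Hence $\mathfrak c=\mathfrak h\oplus\QQ_p$, and $C$ is open.

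Finally, the homomorphism $(h,z)\mapsto hz$ onto $H_p(F_p)\cdot\QQ_p^\times$ is proper, because $\det(hz)=z^3$. It is therefore a quotient homomorphism, and hence open. It maps $C$ onto $\rho_{\pi,p}(G_L)$, which completes the proof.
\end{proof}

\end{document}
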